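\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normB}[1]{\Big\|#1\Big\|}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Necessary and Sufficient Conditions for Difference Norms]{Necessary and Sufficient Conditions for Difference Norms on Vector-Valued Bessel Potential Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E40; Secondary 42B25, 46B09, 46E35}
\keywords{Bessel potential space, difference norm, UMD space, $\mathcal{R}$-boundedness, $A_p$-weight, pointwise multiplier}

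\begin{abstract}
We determine the Banach spaces $X$ and the measures, subject only to a moment condition, for which the associated randomized difference norm characterizes the $X$-valued Bessel potential space. We do this both without weights and for the class of all $A_p$-weights. In particular, the $\mathcal{R}$-boundedness hypothesis in Lindemulder's theorem can be removed, whereas the UMD hypothesis cannot. We also obtain a characterization in which the norm is taken inside the mean, and we answer Lindemulder's question on averaging operators. As an application, for smoothness $s\in(0,1)$ the weighted scalar-valued and UMD-valued spaces have the same scalar pointwise multipliers.
\end{abstract}

\maketitle

\section{Introduction}

The Bessel potential spaces $H^s_p(\R^d,w;X)$, with values in a Banach space $X$ and with a Muckenhoupt weight $w$, are used to measure regularity in the $L^p$-theory of evolution equations; see \cite{HNVW}. Their definition is Fourier analytic. For problems such as pointwise multiplication one would rather have a norm expressed through the values of the function. For $X=\C$, $s\in(0,1)$ and $p\in(1,\infty)$, Strichartz \cite{Str} gave such a norm:
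\begin{equation}\label{eq:Str}
\norm{f}_{H^s_p(\R^d)}\eqsim\norm{f}_{L^p(\R^d)}+\normB{\Big(\int_0^\infty\Big[t^{-s}\int_{|h|<1}|\Delta_{th}f|\,dh\Big]^2\frac{dt}{t}\Big)^{1/2}}_{L^p(\R^d)},
\end{equation}
where $\Delta_hf=f(\cdot+h)-f$. The literal $X$-valued version of \eqref{eq:Str} fails unless $X$ is isomorphic to a Hilbert space. Lindemulder \cite[Theorem~1.1]{Lin} found a substitute for UMD spaces $X$. With a Rademacher sequence $\{\varepsilon_j\}$ on $\Omega$ and an integer $m>s>0$, it reads
\begin{equation}\label{eq:Lin}
\norm{f}_{H^s_p(\R^d,w;X)}\eqsim\norm{f}_{L^p(\R^d,w;X)}+\sup_J\normB{\sum_{j=1}^J\varepsilon_j2^{js}\int K(h)\Delta^m_{2^{-j}h}f\,dh}_{L^p(\Omega;L^p(\R^d,w;X))}.
\end{equation}
He proved this for $w\in A_p$ and Schwartz functions $K$ with $\int K\neq0$, and for $w=1$ and $K=1_{[-1,1]^d}$. His general result \cite[Theorem~4.1]{Lin} admits kernels with a radially decreasing integrable majorant and a finite moment of order $(d+3)m$, but it assumes that the means form an $\mathcal{R}$-bounded family of operators. For $K=1_{[-1,1]^d}$ with weights, the validity of that assumption was left open \cite[Question~4.6]{Lin}.

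In this paper we replace these sufficient conditions by necessary and sufficient ones. The means in \eqref{eq:Lin} are of the form
\[
\mu_j*f(x)=\int_{\R^d}f(x-2^{-j}h)\,d\mu(h)
\]
for a complex Borel measure $\mu$, and we allow arbitrary such measures. Let $\psi_n=2^{nd}\psi(2^n\cdot)$ be the Littlewood--Paley functions of Section~\ref{sec:spaces}. We consider a cancellation, a non-degeneracy and a size condition:
\begin{itemize}
\item[(C)] $\int h^\alpha\,d\mu(h)=0$ for all multi-indices with $|\alpha|\le s$;
\item[(N)] for every $\xi\neq0$ there is $j\in\Z$ with $\hat\mu(2^j\xi)\neq0$;
\item[(S)] $\sup_x|x|^d|\mu*\psi_n(x)|\lesssim_\eta2^{n(s+\eta)}$ for all $n\ge1$ and $\eta>0$.
\end{itemize}
Our main result is the following.

\begin{thm}\label{thm:intro}
Let $X\neq\{0\}$ be a Banach space, $s>0$ and $p\in(1,\infty)$. Let $\mu$ be a complex Borel measure on $\R^d$ with $\int(1+|h|)^a\,d|\mu|<\infty$ for some $a>\max\{s,d\}$. Consider, on $L^p(\R^d,w;X)$, the equivalence of extended norms
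\begin{equation}\label{eq:intro}
\norm{f}_{H^s_p(\R^d,w;X)}\eqsim\norm{f}_{L^p(\R^d,w;X)}+\sup_J\normB{\sum_{j=1}^J\varepsilon_j2^{js}\mu_j*f}_{L^p(\Omega;L^p(\R^d,w;X))}.
\end{equation}
\begin{itemize}
\item[(i)] It holds for $w=1$ if and only if $X$ is a UMD space and $\mu$ satisfies \textup{(C)} and \textup{(N)}.
\item[(ii)] It holds for every $w\in A_p(\R^d)$ if and only if $X$ is a UMD space and $\mu$ satisfies \textup{(C)}, \textup{(N)} and \textup{(S)}.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:K}
Let $X$ be a UMD space, $m>s>0$ and $p\in(1,\infty)$. Let $K\in L^1(\R^d,(1+|h|)^a)$ for some $a>\max\{s,d\}$, with $\int K\neq0$. Then \eqref{eq:Lin} holds for $w=1$. It holds for all $w\in A_p$ if $|\cdot|^dK\in L^q(\R^d)$ for some $q\in[1,\infty]$ with $q\ge d/s$.
\end{cor}

The case $q=\infty$ contains every such $K$ with a radially decreasing integrable majorant, and in particular $K=1_{[-1,1]^d}$.

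\begin{remark}
Theorem~\ref{thm:intro} is a special case of Theorem~\ref{thm:main}. That theorem also treats the two inequalities separately, and it gives a sufficient condition on $w$ when (S) fails. The moment condition is a standing assumption, and we do not claim that it is optimal.
\end{remark}

In \eqref{eq:Str} the modulus is taken before the mean over $h$, so no cancellation in $h$ is used. In \eqref{eq:Lin} the order is reversed. The next theorem restores the order of \eqref{eq:Str} in arbitrary UMD spaces. Here the conditions become geometric.

\begin{thm}\label{thm:Str}
Let $X\neq\{0\}$ be a Banach space, $s>0$, $p\in(1,\infty)$ and $m\in\Z_{\ge1}$. Let $\kappa$ be a positive Borel measure on $\R^d$ with $\int(1+|h|)^a\,d\kappa<\infty$ for some $a>\max\{s,d\}$. The equivalence of extended norms
\begin{equation}\label{eq:inside}
\norm{f}_{H^s_p(\R^d,w;X)}\eqsim\norm{f}_{L^p(\R^d,w;X)}+\normB{\sup_J\int\normB{\sum_{j=1}^J\varepsilon_j2^{js}\Delta^m_{2^{-j}h}f}_{L^p(\Omega;X)}d\kappa(h)}_{L^p(\R^d,w)}
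\end{equation}
holds for $w=1$ if and only if $X$ is a UMD space, $m>s$, and $\kappa$ is not concentrated on a proper linear subspace. It holds for every $w\in A_p$ if and only if, in addition,
\begin{equation}\label{eq:F}
|x|^d\,\kappa(B(x,r))\lesssim_\eta r^{d-s-\eta},\qquad x\in\R^d,\ 0<r\le1,\ \eta>0.
\end{equation}
\end{thm}

For instance, Lebesgue measure on a cube works for all $s>0$ and all $A_p$-weights. Surface measure on the sphere ($d\ge2$) works for all $A_p$-weights exactly when $s\ge1$. Without weights no mean is needed at all, since one may take $\kappa=\delta_{e_1}+\dots+\delta_{e_d}$.

In the scalar case, sufficient conditions of a related kind are known. The closest are those of Sato \cite[Corollary~3.7 and Section~5]{Sato}, who treats discrete square functions with $A_p$-weights under the non-degeneracy condition (N). Ball and spherical means were studied by Alabern, Mateu and Verdera \cite{AMV} and by Haj{\l}asz and Liu \cite{HL}. For functions with values in Banach function spaces, further difference norms were developed in \cite{Lin2}, using the lattice structure. For general UMD spaces, weighted multiplier theorems are proved in \cite{FHL}; they require derivative bounds on the symbol that the present kernels need not satisfy. We know of no earlier version of \eqref{eq:inside} for general UMD spaces. Nor have we found the necessity of (S) in the literature, even for $X=\C$.

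As in \cite{Lin}, we decompose $f$ according to the ratio $2^n$ between its frequency and the inverse step size $2^j$. The $n$-th piece comes with a factor $2^{-ns}$, so its $\mathcal{R}$-bound may be allowed to grow. We control the growth by Bourgain's translation lemma \cite{Bou86} in the unweighted space and by Calder\'on--Zygmund theory in the weighted space. We then interpolate with change of weight, an idea of Duoandikoetxea and Rubio de Francia \cite{DR} that is also used in \cite{Sato}. The necessity of UMD rests on Bourgain's transference argument \cite{Bou83}. The necessity of (S) comes from a weight with infinitely many poles and zeros, placed according to $\mu$.

As an application we describe all scalar pointwise multipliers for $s\in(0,1)$. For a measurable $g:\R^d\to\C$ put
\[
\mathcal{D}_sg(x)=\int_{[-1,1]^d}\Big(\sum_{j\ge1}|2^{js}\Delta_{2^{-j}h}g(x)|^2\Big)^{1/2}dh.
\]

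\begin{thm}\label{thm:mult}
Let $X\neq\{0\}$ be a UMD space, $s\in(0,1)$, $p\in(1,\infty)$ and $w\in A_p$. For a measurable $g:\R^d\to\C$ the following are equivalent:
\begin{itemize}
\item[(a)] $f\mapsto gf$ is a bounded operator on $H^s_p(\R^d,w;X)$;
\item[(b)] $f\mapsto gf$ is a bounded operator on $H^s_p(\R^d,w)$;
\item[(c)] $g\in L^\infty(\R^d)$ and $\norm{f\,\mathcal{D}_sg}_{L^p(\R^d,w)}\lesssim\norm{f}_{H^s_p(\R^d,w)}$ for all $f\in H^s_p(\R^d,w)$.
\end{itemize}
\end{thm}

If $g$ is the indicator function of $\{x_1>0\}$, then $1+\mathcal{D}_sg(x)\eqsim1+|x_1|^{-s}$, and we recover \cite[Theorem~1.4]{Lin}. Sufficient conditions for power weights are due to Meyries and Veraar \cite{MV}. In the unweighted scalar case, criteria of the type (c) go back to Strichartz \cite{Str} and to Maz'ya and Shaposhnikova \cite{MS}.

Section~\ref{sec:pre} collects the results that we quote. Section~\ref{sec:R} contains the basic $\mathcal{R}$-bound and the answer to \cite[Question~4.6]{Lin}. The difference norm theorems are proved in Section~\ref{sec:diff}, and Theorem~\ref{thm:mult} in Section~\ref{sec:mult}.

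\textbf{Notations and conventions.} Scalars are complex, $\hat\mu(\xi)=\int e^{-\imath h\cdot\xi}d\mu(h)$, and $\T=\R/2\pi\Z$ carries normalized measure. We write $\jb{x}=1+|x|$ and often use Peetre's inequality $\jb{x-y}^{-c}\le\jb{x}^{-c}\jb{y}^c$, $c\ge0$. An integer subscript on a convolution kernel or a measure denotes dyadic dilation: $k_j=2^{jd}k(2^j\cdot)$ and $\widehat{\mu_j}=\hat\mu(2^{-j}\cdot)$. The norm of $L^p(\R^d,w;Y)$ is written $\norm{\cdot}_{p,w}$ when the Banach space $Y$ is clear. For Rademacher sums of $X$-valued functions, $Y=L^p(\Omega;X)$.

\section{Prerequisites}\label{sec:pre}

Throughout, $p\in(1,\infty)$.

\subsection{UMD Spaces and Randomization}

We refer to \cite{HNVW} for the following facts. Let $\{\varepsilon_j\}_{j\in\Z}$ be a Rademacher sequence on $\Omega$. The $L^p(\Omega;X)$-norm of $\sum_j\varepsilon_jx_j$ is unaffected by relabelling the $\varepsilon_j$ or changing their signs, and it does not decrease when terms are added. Replacing $x_j$ by $c_jx_j$ multiplies it by at most $2\sup_j|c_j|$ (the contraction principle). For $X=\C$ it is comparable to $(\sum_j|x_j|^2)^{1/2}$ (Khintchine's inequality).

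A set of operators on a Banach space $Y$ is \emph{$\mathcal{R}$-bounded} if $\norm{\sum\varepsilon_jT_jy_j}_{L^p(\Omega;Y)}\lesssim\norm{\sum\varepsilon_jy_j}_{L^p(\Omega;Y)}$ for all finite choices of $T_j$ in the set and $y_j\in Y$. It suffices to check distinct $T_j$. The space $X$ is a \emph{UMD space} if $X$-valued martingale differences are unconditional in $L^p$. It suffices to check Paley--Walsh martingales.

The next lemma is due to Bourgain \cite{Bou86}; for $\R^d$ see \cite[Lemma~3.5]{GW} or \cite{Hyt}.

\begin{lemma}\label{lem:B}
Let $X$ be a UMD space. For finitely many $f_j\in L^p(\R^d;X)$ with $\supp\hat f_j\subset\{|\xi|\le2^{j+2}\}$ and for all $y\in\R^d$,
\[
\normB{\sum_j\varepsilon_jf_j(\cdot-2^{-j}y)}_{p,1}\lesssim_{X,p,d}\log(2+|y|)\,\normB{\sum_j\varepsilon_jf_j}_{p,1}.
\]
\end{lemma}

\subsection{Muckenhoupt Weights}

We use the following standard facts \cite[Chapter~9]{Gra}. Let $w\in A_p$.
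\begin{itemize}
\item The Hardy--Littlewood maximal operator $M$ is bounded on $L^p(\R^d,w)$.
\item There is $\epsilon>0$ such that $w^r\in A_p$ for all $r\in[0,1+\epsilon]$.
\item If $u,v\in A_1$, then $vu^{1-p}\in A_p$. Moreover, $|\cdot|^{-\gamma}\in A_1$ for $0\le\gamma<d$.
\end{itemize}
For $a>d$ we have $\jb{\cdot}^{-a}*|f|\lesssim Mf$ and $\jb{\cdot}^{-a}\lesssim M1_{B(0,1)}\in L^p(\R^d,w)$. Applying the latter to the dual weight gives
\begin{equation}\label{eq:L1}
L^p(\R^d,w;X)\hookrightarrow L^1(\R^d,\jb{\cdot}^{-a};X).
\end{equation}

For the weighted Calder\'on--Zygmund theorem below, see \cite{RRT}, or apply \cite[Corollary~3.3]{HH} to $E\oplus F$.

\begin{lemma}\label{lem:CZ}
Let $E,F$ be Banach spaces, $\gamma\in(0,1]$, and let $T$ be convolution with $\mathcal{K}\in L^1(\R^d;\mathcal{B}(E,F))$. Suppose that $T:L^p(\R^d;E)\to L^p(\R^d;F)$ has norm at most $C$, and that
\[
\norm{\mathcal{K}(x)}\le C|x|^{-d},\qquad\norm{\mathcal{K}(x-z)-\mathcal{K}(x)}\le C|z|^\gamma|x|^{-d-\gamma}\quad(|z|\le|x|/2).
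\]
Then $\norm{Tf}_{p,v}\lesssim_{p,d,\gamma,v}C\norm{f}_{p,v}$ for every $v\in A_p$.
\end{lemma}

We also use Stein--Weiss interpolation. If a linear operator $T$ between Bochner spaces satisfies $\norm{Tf}_{p,1}\le C_0\norm{f}_{p,1}$ and $\norm{Tf}_{p,v}\le C_1\norm{f}_{p,v}$, then
\begin{equation}\label{eq:SW}
\norm{Tf}_{p,v^\theta}\le C_0^{1-\theta}C_1^\theta\norm{f}_{p,v^\theta},\qquad\theta\in[0,1].
\end{equation}
This is the three lines lemma for $z\mapsto v^{z/p}Tv^{-z/p}$, and it is valid for arbitrary Banach spaces.

\subsection{Function Spaces}\label{sec:spaces}

For $w\in A_p$, the space $H^s_p(\R^d,w;X)$ is normed by $\norm{f}_{H^s_p}=\norm{\mathcal{J}_sf}_{p,w}$, where $\mathcal{J}_s=(1-\Delta)^{s/2}$. For $s>0$, the operator $\mathcal{J}_{-s}$ is convolution with a positive, radially decreasing, integrable function. Hence $\norm{f}_{p,w}\lesssim\norm{f}_{H^s_p}$.

Fix a radial $\varphi\in\mathcal{S}(\R^d)$ with $0\le\hat\varphi\le1$, $\hat\varphi=1$ on $\{|\xi|\le1\}$ and $\hat\varphi=0$ on $\{|\xi|\ge3/2\}$. Put
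\[
\psi=\varphi-\varphi_{-1},\qquad\chi=\psi_{-1}+\psi+\psi_1.
\]
Then $\hat\psi\ge0$ is supported in $\{1/2\le|\xi|\le3/2\}$, and $\psi(0)>0$. Furthermore, $\hat\chi=1$ on $\supp\hat\psi$ and $\supp\hat\chi\subset\{|\xi|\le3\}$. Let $S_0f=\varphi*f$ and $S_if=\psi_i*f$ for $i\ge1$. Then $f=\sum_iS_if$ in $L^p(\R^d,w;X)$.

Let $X$ be a UMD space. By \cite[Proposition~3.2]{MV},
\begin{equation}\label{eq:LP}
\norm{f}_{H^s_p}\eqsim\sup_N\normB{\sum_{i=0}^N\varepsilon_i2^{is}S_if}_{p,w},\qquad f\in\mathcal{S}'(\R^d;X).
\end{equation}
Since $\chi_i=\psi_{i-1}+\psi_i+\psi_{i+1}$, it follows for $s>0$ that
\begin{equation}\label{eq:LPchi}
\sup_N\normB{\sum_{i=1}^N\varepsilon_i2^{is}\chi_i*f}_{p,w}\lesssim\norm{f}_{H^s_p}.
\end{equation}
Finally, for every $k\in\mathcal{S}(\R^d)$ the operators $\{f\mapsto k_j*f\}_{j\in\Z}$ are $\mathcal{R}$-bounded on $L^p(\R^d,w;X)$ \cite[Theorem~3.11]{Lin}.

\section{$\mathcal{R}$-Boundedness of Convolution Operators}\label{sec:R}

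In order to treat \eqref{eq:intro} and \eqref{eq:inside} together, we let kernels depend on a parameter. Let $(U,\kappa)$ be a $\sigma$-finite measure space. Write $|\cdot|_\kappa$ for the norm of $L^1(U)$, and put
\[
Z=L^1(U;L^p(\Omega;X)).
\]
Scalar kernels correspond to the case in which $U$ is a single point of mass one. For a continuous $k:\R^d\to L^1(U)$ and $\delta>0$, let
\[
A(k)=\int\log(2+|x|)\,|k(x)|_\kappa\,dx,\qquad B_\delta(k)=\sup_x\jb{x}^{d+\delta}|k(x)|_\kappa.
\]
Note that $A(k)\lesssim_\delta B_\delta(k)$. If $f$ is $X$-valued, then $k*f$ is $L^1(U;X)$-valued.

\begin{prop}\label{prop:key}
Let $X$ be a UMD space, $\delta>0$, $\theta\in(0,1]$ and $w^{1/\theta}\in A_p$. Suppose that $B_\delta(k)<\infty$ and $k=\chi*k$. Then, for $f_1,\dots,f_J\in L^p(\R^d,w;X)$,
\[
\normB{\sum_{j=1}^J\varepsilon_jk_j*f_j}_{L^p(\R^d,w;Z)}\lesssim A(k)^{1-\theta}B_\delta(k)^\theta\,\normB{\sum_{j=1}^J\varepsilon_jf_j}_{p,w},
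\]
with a constant independent of $k$ and $J$.
\end{prop}

\begin{proof}
Let $E=X^J$ with the norm $\norm{\sum_j\varepsilon_jx_j}_{L^p(\Omega;X)}$. The operator $T(f_j)_j=\sum_j\varepsilon_jk_j*f_j$ is convolution with the $\mathcal{B}(E,Z)$-valued kernel
\[
\mathcal{K}(x)(x_j)_j=\sum_j\varepsilon_jk_j(x)\otimes x_j.
\]

\emph{The unweighted bound.} Since $k=\chi*k$,
\[
T(f_j)_j(x)=\int k(y)\otimes\sum_j\varepsilon_j(\chi_j*f_j)(x-2^{-j}y)\,dy.
\]
Minkowski's inequality, Lemma~\ref{lem:B} and the $\mathcal{R}$-boundedness of $\{f\mapsto\chi_j*f\}$ show that $T:L^p(\R^d;E)\to L^p(\R^d;Z)$ has norm $\lesssim A(k)$.

\emph{The weighted bound.} Put $B=B_\delta(k)$ and $\gamma=\min\{\delta,1\}/2$. The coordinate maps $E\to X$ are contractive, so
\[
\norm{\mathcal{K}(x)}\le B\sum_{j\in\Z}2^{jd}\jb{2^jx}^{-d-\delta}\lesssim B|x|^{-d}.
\]
For $|z|\le1$, the identity $k=\chi*k$ gives $|k(x-z)-k(x)|_\kappa\lesssim B|z|\jb{x}^{-d-\delta}$. For $1\le|z|\le|x|/2$ the same difference is $\lesssim B\jb{x}^{-d-\delta}$. Hence it is $\lesssim B|z|^\gamma\jb{x}^{-d-\delta}$ whenever $|z|\le|x|/2$. For such $z$,
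\[
\norm{\mathcal{K}(x-z)-\mathcal{K}(x)}\lesssim B\sum_{j\in\Z}2^{jd}|2^jz|^\gamma\jb{2^jx}^{-d-\delta}\lesssim B|z|^\gamma|x|^{-d-\gamma}.
\]
As $A(k)\lesssim B$, Lemma~\ref{lem:CZ} bounds the norm of $T$ for the weight $v=w^{1/\theta}$ by a multiple of $B$. Now apply \eqref{eq:SW}.
\end{proof}

Taking $K=(2c)^{-d}1_{[-c,c]^d}$ in the following corollary answers \cite[Question~4.6]{Lin} affirmatively. The corollary is not needed for the main theorem.

\begin{cor}
Let $X$ be a UMD space and $w\in A_p$. Let $K$ be bounded and compactly supported, with $\norm{K(\cdot-y)-K}_{L^1}\lesssim|y|^\gamma$ for some $\gamma>0$. Then $\{f\mapsto K_j*f\}_{j\ge1}$ is $\mathcal{R}$-bounded on $L^p(\R^d,w;X)$.
\end{cor}

\begin{proof}
With $k^{(n)}=K_{-n}*\psi$ we have, in $L^1$,
\[
K_j=(K*\varphi)_j+\sum_{n\ge1}k^{(n)}_{j+n}.
\]
The first term gives an $\mathcal{R}$-bounded family because $K*\varphi\in\mathcal{S}$.

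Since $\int\psi=0$, we have $\norm{k^{(n)}}_{L^1}=\norm{K*\psi_n}_{L^1}\lesssim2^{-n\gamma}$. Also, $|k^{(n)}(x)|\lesssim_L2^{-nd}\jb{2^{-n}x}^{-L}$ for every $L$. Thus $B_\delta(k^{(n)})\lesssim2^{n\delta}$, and $A(k^{(n)})\lesssim n2^{-n\gamma/2}$ by the Cauchy--Schwarz inequality. Choose $\theta<1$ with $w^{1/\theta}\in A_p$, and then $\delta>0$ with $\theta\delta<(1-\theta)\gamma/2$. By Proposition~\ref{prop:key}, the $\mathcal{R}$-bounds of the families $\{f\mapsto k^{(n)}_{j+n}*f\}_{j\ge1}$ are summable in $n$.
\end{proof}

\section{Difference Norms}\label{sec:diff}

\subsection{Notation}

Let $a>d$. A \emph{kernel of order $a$} is a family $\mu=(\mu^t)_{t\in U}$ of complex Borel measures on $\R^d$ such that $t\mapsto\mu^t(V)$ is measurable for every Borel set $V$, and
\[
\int\jb{h}^a\,d\bar\mu(h)<\infty,\qquad\text{where }\bar\mu=\int_U|\mu^t|\,d\kappa(t).
\]
Expressions such as $\hat\mu(\xi)$, $\int u\,d\mu$ and $\mu_j*f(x)$ are regarded as functions of $t$. Let $w\in A_p$. By \eqref{eq:L1}, Peetre's inequality and Fubini's theorem, $f\mapsto\mu_j*f$ is a well-defined continuous map
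\begin{equation}\label{eq:cont}
L^p(\R^d,w;X)\longrightarrow L^1(\R^d,\jb{\cdot}^{-a};L^1(U;X)).
\end{equation}
For a fixed $s>0$ we put
\[
D_\mu f(x)=\sup_J\normB{\sum_{j=1}^J\varepsilon_j2^{js}\mu_j*f(x)}_Z.
\]
The expression under the supremum increases with $J$. So for a single measure, $\norm{D_\mu f}_{p,w}$ is the last term in \eqref{eq:intro}.

If $c:U\to\C$ is measurable with $|c|\le1$, then $\nu=\int c(t)\mu^t\,d\kappa(t)$ is a single measure with a finite moment of order $a$, and
\begin{equation}\label{eq:dom}
D_\nu f\le D_\mu f\quad\text{almost everywhere}.
\end{equation}

For kernels, (C) is required for almost every $t$, and (N) means that $|\hat\mu(2^j\xi)|_\kappa>0$ for some $j$. Finally, put
\[
Q_n=\sup_x|x|^d|\mu*\psi_n(x)|_\kappa,\qquad\sigma(\mu)=\inf\Big\{\sigma\ge0:\sup_{n\ge1}2^{-n\sigma}Q_n<\infty\Big\}.
\]
Condition (S) then reads $\sigma(\mu)\le s$. We always have $\sigma(\mu)\le d$; see Lemma~\ref{lem:kn}.

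\subsection{Statement of the Main Result}

We consider the following two estimates for $f\in L^p(\R^d,w;X)$:
\begin{align}
\norm{f}_{H^s_p}&\lesssim\norm{f}_{p,w}+\norm{D_\mu f}_{p,w},\label{eq:lower}\\
\norm{D_\mu f}_{p,w}&\lesssim\norm{f}_{H^s_p}.\label{eq:upper}
\end{align}

\begin{thm}\label{thm:main}
Let $X\neq\{0\}$ be a Banach space, $s>0$, $p\in(1,\infty)$, and let $\mu$ be a kernel of order $a>d$. In \textup{(ii)} and \textup{(iii)} assume also that $a>s$.
\begin{itemize}
\item[(i)] If $X$ is a UMD space and \textup{(N)} holds, then \eqref{eq:lower} holds for every $w\in A_p$.
\item[(ii)] If $X$ is a UMD space and \textup{(C)} holds, then \eqref{eq:upper} holds whenever $w^r\in A_p$ for some $r\ge1$ with $rs\ge\sigma(\mu)$.
\item[(iii)] If \eqref{eq:lower} and \eqref{eq:upper} both hold for one weight $w\in A_p$, then $X$ is a UMD space and \textup{(C)} and \textup{(N)} hold.
\item[(iv)] If \eqref{eq:upper} holds for every $w\in A_p$, then $\sigma(\mu)\le s$.
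\end{itemize}
\end{thm}

Theorem~\ref{thm:intro} follows, also for kernels in place of single measures. In (ii) one takes $r=\max\{1,d/s\}$ if $w=1$, and $r=1$ if (S) holds.

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\xi\in\supp\hat\psi$. By (N) there is $l\in\Z$ with $|\hat\mu(2^{-l}\xi)|_\kappa>0$. Choose $|c(t)|\le1$ with $c(t)\hat\mu^t(2^{-l}\xi)=|\hat\mu^t(2^{-l}\xi)|$. The corresponding measure $\nu$ satisfies \eqref{eq:dom} and $\hat\nu(2^{-l}\xi)\neq0$.

By compactness and a partition of unity, we can write $\hat\psi=\sum_{i=1}^I\zeta^i$ with $\zeta^i\in C_c^\infty$ supported in $\supp\hat\psi$, in such a way that $\hat\nu^i(2^{-l_i}\cdot)$ has no zero on $\supp\zeta^i$. Here $l_i\in\Z$, and each $\nu^i$ is a measure as above. Define $\lambda^i$ by
\[
\hat\lambda^i=\zeta^i/\hat\nu^i(2^{-l_i}\cdot).
\]

Put $\delta=\min\{a-d,1/2\}$. By the moment condition, $\hat\nu^i$ has derivatives up to order $d$, and these are bounded and $\delta$-H\"older continuous. The same is therefore true of the compactly supported function $\hat\lambda^i$. A compactly supported $\delta$-H\"older function has Fourier transform $O(\jb{x}^{-\delta})$, so integrating by parts $d$ times gives $B_\delta(\lambda^i)<\infty$. Moreover, $\lambda^i=\chi*\lambda^i$ and $\psi=\sum_i\lambda^i*\nu^i_{l_i}$.

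By Peetre's inequality $|\lambda^i|*|\nu^i_{l_i}|\lesssim\jb{\cdot}^{-d-\delta}$. So Fubini's theorem gives, for $f\in L^p(\R^d,w;X)$ and $j\ge1$,
\[
S_jf=\sum_{i=1}^I\lambda^i_j*(\nu^i_{j+l_i}*f).
\]
We may assume that $\norm{D_\mu f}_{p,w}<\infty$. Then $\nu^i_j*f\in L^p(\R^d,w;X)$ for $j\ge1$, by \eqref{eq:dom}. Let $j_0=1+\max_i|l_i|$. Proposition~\ref{prop:key} with $\theta=1$ and \eqref{eq:dom} yield
\[
\normB{\sum_{j=j_0}^J\varepsilon_j2^{js}S_jf}_{p,w}\lesssim\sum_{i=1}^I\normB{\sum_{j=j_0}^J\varepsilon_j2^{js}\nu^i_{j+l_i}*f}_{p,w}\lesssim\norm{D_\mu f}_{p,w}.
\]
The terms with $j<j_0$ are $\lesssim\norm{f}_{p,w}$. Now \eqref{eq:lower} follows from \eqref{eq:LP}.
\end{proof}

For (ii) we need two lemmas. When $a>s$, we put $b=\min\{a,\lfloor s\rfloor+1\}$, so that $b>s$.

\begin{lemma}\label{lem:Taylor}
Assume $a>s$ and \textup{(C)}. Let $u\in C^\infty(\R^d)$ satisfy $|\partial^\alpha u(y)|\le L\jb{y}^a$ for $|\alpha|\le\lfloor s\rfloor+1$. Then
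\[
\Big|\int u(\tau h)\,d\mu(h)\Big|_\kappa\lesssim L\tau^b,\qquad0<\tau\le1.
\]
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $u$ at $0$ of degree $\lfloor s\rfloor$. Then $|u(y)-P(y)|$ is $\lesssim L|y|^b$ for $|y|\le1$, and $\lesssim L|y|^a$ for $|y|>1$. Hence $|(u-P)(\tau h)|\lesssim L\tau^b\jb{h}^a$. By (C), the integral of $P(\tau h)$ vanishes.
\end{proof}

For $n\in\Z$ define
\[
k^{(n)}(x)=\mu_{-n}*\psi(x)=\int\psi(x-2^nh)\,d\mu(h).
\]
Then
\begin{equation}\label{eq:kn}
k^{(n)}=\chi*k^{(n)},\qquad k^{(n)}_{j+n}=\mu_j*\psi_{j+n},\qquad Q_n=\sup_x|x|^d|k^{(n)}(x)|_\kappa.
\end{equation}

\begin{lemma}\label{lem:kn}
Let $\mu$ be a kernel of order $a>d$.
\begin{itemize}
\item[(a)] For $n\ge1$ and $0\le c\le a$ we have $|k^{(n)}(x)|_\kappa\lesssim2^{nc}\jb{x}^{-c}$ and $A(k^{(n)})\lesssim n$. In particular, $\sigma(\mu)\le d$.
\item[(b)] For every $\sigma>\sigma(\mu)$ there is $\delta\in(0,a-d]$ with $B_\delta(k^{(n)})\lesssim2^{n\sigma}$ for $n\ge1$.
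\item[(c)] If $a>s$ and \textup{(C)} holds, then $B_{a-d}(k^{(n)})\lesssim2^{nb}$ for $n\le0$, and $|\mu_j*\varphi(x)|_\kappa\lesssim2^{-jb}\jb{x}^{-a}$ for $j\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first estimate follows from $|\psi(x-2^nh)|\lesssim\jb{x}^{-c}2^{nc}\jb{h}^c$. For the second,
\[
A(k^{(n)})\le\iint\log(2+|x+2^nh|)\,|\psi(x)|\,dx\,d\bar\mu(h)\lesssim n.
\]

(b) Pick $\sigma'\in(\sigma(\mu),\sigma)$. By (a) with $c=0$ and \eqref{eq:kn},
\[
\jb{x}^d|k^{(n)}(x)|_\kappa\lesssim1+Q_n\lesssim2^{n\sigma'}.
\]
By (a) with $c=a$, we have $\jb{x}^a|k^{(n)}(x)|_\kappa\lesssim2^{na}$. Taking geometric means gives
\[
B_{\tau(a-d)}(k^{(n)})\lesssim2^{n((1-\tau)\sigma'+\tau a)},\qquad\tau\in(0,1).
\]
Choose $\tau$ small.

(c) Apply Lemma~\ref{lem:Taylor} to $u(y)=\psi(x-y)$ and to $u(y)=\varphi(x-y)$. By Peetre's inequality one can take $L\eqsim\jb{x}^{-a}$.
\end{proof}

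\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose $r'>r$ with $w^{r'}\in A_p$, and put $\theta=1/r'$. Then $\theta\sigma(\mu)<s$, so we can choose $\sigma>\sigma(\mu)$ with $\theta\sigma<s$. Take $\delta$ from Lemma~\ref{lem:kn}(b), and let $C_n=A(k^{(n)})^{1-\theta}B_\delta(k^{(n)})^\theta$. By Lemma~\ref{lem:kn}, $C_n\lesssim n2^{n\theta\sigma}$ for $n\ge1$ and $C_n\lesssim2^{nb}$ for $n\le0$. Hence
\begin{equation}\label{eq:sum}
\sum_{n\in\Z}2^{-ns}C_n<\infty.
\end{equation}

Let $f\in H^s_p(\R^d,w;X)$. Insert $f=\sum_iS_if$, and write $i=j+n$ for $i\ge1$. By \eqref{eq:kn},
\[
\sum_{j=1}^J\varepsilon_j2^{js}\mu_j*f=\sum_{j=1}^J\varepsilon_j2^{js}\mu_j*S_0f+\sum_{n\in\Z}2^{-ns}\sum_{\substack{1\le j\le J\\ j+n\ge1}}\varepsilon_jk^{(n)}_{j+n}*\big(2^{(j+n)s}\chi_{j+n}*f\big).
\]
By \eqref{eq:cont} the series converges in $L^1(\R^d,\jb{\cdot}^{-a};Z)$. By Fatou's lemma we may therefore estimate it termwise in $L^p(\R^d,w;Z)$.

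By Lemma~\ref{lem:kn}(c), the $Z$-norm of the first sum on the right is pointwise $\lesssim\sum_{j\ge1}2^{j(s-b)}M(\norm{f}_X)$. This contributes $\lesssim\norm{f}_{p,w}$. By Proposition~\ref{prop:key} and \eqref{eq:LPchi}, the $n$-th term of the series has norm $\lesssim2^{-ns}C_n\norm{f}_{H^s_p}$. Sum over $n$ using \eqref{eq:sum}, and let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
\textbf{Step I.} \emph{Condition \textup{(C)} holds.}
Suppose not. Let $\alpha$ be a multi-index of minimal length for which $\int h^\alpha d\mu^t\neq0$ on a set of $t$ of positive measure. Then $|\alpha|\le s$. Take $g\in C_c^\infty$ with $g(x)=x^\alpha$ near $0$. By Taylor's formula and dominated convergence,
\[
\lim_{j\to\infty}2^{j|\alpha|}\mu^t_j*g(x)=(-1)^{|\alpha|}\int h^\alpha\,d\mu^t(h)
\]
for $x$ near $0$ and almost every $t$. So $\sum_j|2^{js}\mu^t_j*g(x)|^2=\infty$ on a set of $t$ of positive measure. By Khintchine's inequality, $D_\mu(g\otimes x_0)=\infty$ near $0$ for any $x_0\neq0$ in $X$. This contradicts \eqref{eq:upper}.

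\textbf{Step II.} \emph{Transference to $\T$.}
Put $\beta(\xi)=|\xi|^{-s}\hat\mu(\xi)$. Step I and Lemma~\ref{lem:Taylor}, with $u(y)=e^{-\imath y\cdot\xi/|\xi|}$, give
\begin{equation}\label{eq:beta}
|\beta(\xi)|_\kappa\lesssim\min\{|\xi|^{b-s},|\xi|^{-s}\}.
\end{equation}
Fix $\xi\neq0$. For an $X$-valued trigonometric polynomial $P(\vartheta)=\sum_{n\neq0}e^{\imath n\vartheta}x_n$, define
\[
\Lambda P(\vartheta)=\sum_{l\in\Z}\varepsilon_l\sum_ne^{\imath n\vartheta}\beta(2^{-l}n\xi)\otimes x_n.
\]
By \eqref{eq:beta} this converges absolutely in $Z$, uniformly in $\vartheta$. We claim that, with constants independent of $P$,
\begin{equation}\label{eq:torus}
\norm{P}_{L^p(\T;X)}\eqsim\norm{\Lambda P}_{L^p(\T;Z)}.
\end{equation}

Take $g\neq0$ with $\hat g\in C_c^\infty$, and for $N\ge1$ let
\[
f^N(x)=2^{-Ns}g(x)\sum_n|n\xi|^{-s}e^{\imath2^Nn\xi\cdot x}x_n.
\]
Clearly $\norm{f^N}_{p,w}\to0$. Since $(2^{-2N}+|n\xi+2^{-N}\cdot|^2)^{s/2}\hat g\to|n\xi|^s\hat g$ in $\mathcal{S}$, we also have
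\begin{equation}\label{eq:lim1}
\norm{\mathcal{J}_sf^N-g\,P(2^N\xi\cdot x)}_{p,w}\to0.
\end{equation}
Next, for $j=N+l\ge1$,
\[
2^{js}\mu_j*f^N(x)=\sum_n2^{ls}|n\xi|^{-s}e^{\imath2^Nn\xi\cdot x}\,I_{N,l,n}(x)\otimes x_n,
\]
where
\[
I_{N,l,n}(x)=\int e^{-\imath2^{-l}n\xi\cdot h}g(x-2^{-N-l}h)\,d\mu(h).
\]
Set $I_{N,l,n}=0$ for $l\le-N$. For fixed $l,n,x$ we have $I_{N,l,n}(x)\to g(x)\hat\mu(2^{-l}n\xi)$ in $L^1(U)$. Moreover, uniformly in $N$,
\[
|I_{N,l,n}(x)|_\kappa\lesssim_{n,\xi}\min\{1,2^{-lb}\}\jb{x}^{-a}.
\]
For $l\le0$ this follows from Peetre's inequality, because $2^{-N-l}\le1$. For $l>0$ it is Lemma~\ref{lem:Taylor} with $u(y)=e^{-\imath n\xi\cdot y}g(x-2^{-N}y)$ and $\tau=2^{-l}$.

Now $\sum_l2^{ls}\min\{1,2^{-lb}\}<\infty$ and $\jb{\cdot}^{-a}\in L^p(\R^d,w)$. After relabelling the Rademacher variables, dominated convergence gives
\begin{equation}\label{eq:lim2}
\big\|D_\mu f^N-|g|\,\norm{\Lambda P(2^N\xi\cdot x)}_Z\big\|_{p,w}\to0.
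\end{equation}
Finally, for $G\in C(\T)$,
\[
\int|g(x)|^pw(x)G(2^N\xi\cdot x)\,dx\longrightarrow\norm{g}_{p,w}^p\int_\T G.
\]
This follows from the Riemann--Lebesgue lemma for trigonometric polynomials $G$, and by uniform approximation in general. Apply \eqref{eq:lower} and \eqref{eq:upper} to $f^N$ and let $N\to\infty$. By \eqref{eq:lim1} and \eqref{eq:lim2} we obtain \eqref{eq:torus}.

Taking $P(\vartheta)=e^{\imath\vartheta}x_1$ with $x_1\neq0$ in \eqref{eq:torus} proves (N).

\textbf{Step III.} \emph{$X$ is a UMD space.}
Take $\xi=e_1$. Let $v_1,\dots,v_I$ be $X$-valued trigonometric polynomials on $\T^I$, where $v_i$ depends only on the first $i$ variables and has mean zero in the $i$-th. For an integer $r\ge1$ put
\[
P_i(\vartheta)=v_i(2^r\vartheta,2^{2r}\vartheta,\dots,2^{Ir}\vartheta).
\]
For large $r$, the non-zero Fourier coefficients of $P_i$ are those of $v_i$. They occur at frequencies $|n|\eqsim2^{ir}$, with constants independent of $r$.

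Let $\Lambda_iP_i$ be the part of the series $\Lambda P_i$ with $|l-ir|<r/2$. By \eqref{eq:beta}, $\sup_\vartheta\norm{\Lambda P_i(\vartheta)-\Lambda_iP_i(\vartheta)}_Z\to0$ as $r\to\infty$. Different $i$ involve disjoint sets of Rademacher variables, so $\norm{\sum_i\epsilon_i\Lambda_iP_i(\vartheta)}_Z$ does not depend on the signs $\epsilon_i=\pm1$. Using \eqref{eq:torus} twice, we find
\[
\normB{\sum_i\epsilon_iP_i}_{L^p(\T;X)}\le C\normB{\sum_iP_i}_{L^p(\T;X)}+o(1),\qquad r\to\infty,
\]
where $C$ is independent of $I$, the $v_i$ and the signs.

For $G\in C(\T^I)$ we have $\int_\T G(2^r\vartheta,\dots,2^{Ir}\vartheta)\,d\vartheta\to\int_{\T^I}G$, as one checks on characters. Hence
\[
\normB{\sum_i\epsilon_iv_i}_{L^p(\T^I;X)}\le C\normB{\sum_iv_i}_{L^p(\T^I;X)}.
\]
By taking Fej\'er means, this extends to all $L^p$-martingale differences for the coordinate filtration of $\T^I$. These include the Paley--Walsh martingale differences, so $X$ is a UMD space.
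\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
It suffices to use scalar functions. For $n\ge2$ put
\[
\Gamma_n=|\mu_1*\psi_n|_\kappa=2^{nd}|k^{(n-1)}(2^n\cdot)|_\kappa,
\]
so that $\sup_x|x|^d\Gamma_n(x)=Q_{n-1}$. By Lemma~\ref{lem:kn}(a), $\Gamma_n(x)\lesssim2^{nd}\min\{1,|x|^{-a}\}$. With $L=d/(a-d)$, it follows that $|x|^d\Gamma_n(x)\lesssim1$ outside the shell $2^{1-n}\le|x|\le2^{Ln}$. Thus there are points $x_n\in\R^d$ with
\begin{equation}\label{eq:xn}
2^{1-n}\le|x_n|\le2^{Ln},\qquad Q_{n-1}\lesssim1+|x_n|^d\Gamma_n(x_n).
\end{equation}
Choose $y_n\in\R^d$ inductively with $|y_n-y_i|\ge3(|x_n|+|x_i|)$ for $i\neq n$. Put
\[
V_n=B(y_n,2^{-n}),\qquad V_n'=B(y_n+x_n,2^{-n}).
\]

\textbf{Step I.} \emph{For every $w\in A_p$,}
\begin{equation}\label{eq:test}
\Gamma_n(x_n)\lesssim_w2^{n(s+d)}\big(w(V_n)/w(V_n')\big)^{1/p}.
\end{equation}
Let $f=\psi_n(\cdot-y_n)$. The functions $(2^{-2n}+|\cdot|^2)^{s/2}\hat\psi$ form a bounded set in $\mathcal{S}$. Therefore $|\mathcal{J}_sf|\lesssim2^{n(s+d)}M1_{V_n}$, and so $\norm{f}_{H^s_p}\lesssim2^{n(s+d)}w(V_n)^{1/p}$.

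On the other hand, $\Gamma_n\le|\chi_n|*\Gamma_n$. Hence $\Gamma_n(x_n)\lesssim M\Gamma_n(z)$ whenever $|z-x_n|\le2^{-n}$. Since $\Gamma_n(\cdot-y_n)\le D_\mu f$, we get
\[
\Gamma_n(x_n)\,w(V_n')^{1/p}\lesssim\norm{M(D_\mu f)}_{p,w}\lesssim\norm{D_\mu f}_{p,w}\lesssim\norm{f}_{H^s_p}.
\]
This proves \eqref{eq:test}.

\textbf{Step II.} \emph{Choice of the weight.}
Fix $\gamma\in(0,d)$ and define
\[
u=\sum_{n\ge2}n^{-2}|\cdot-y_n|^{-\gamma},\qquad v=\sum_{n\ge2}n^{-2}|\cdot-y_n-x_n|^{-\gamma},\qquad w=vu^{1-p}.
\]
Both series converge in $L^1_{\mathrm{loc}}$. Their terms are $A_1$-weights with a common constant, so $u,v\in A_1$ and $w\in A_p$.

By the choice of the $y_n$ and \eqref{eq:xn}, the ball $V_n$ has distance at least $|x_n|/2$ from all points $y_i+x_i$. Likewise, $V_n'$ has distance at least $|x_n|/2$ from all points $y_i$. Therefore
\begin{align*}
u&\ge n^{-2}2^{n\gamma}\quad\text{and}\quad v\lesssim|x_n|^{-\gamma}\quad\text{on }V_n,\\
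v&\ge n^{-2}2^{n\gamma}\quad\text{and}\quad u\lesssim|x_n|^{-\gamma}\quad\text{on }V_n'.
\end{align*}
It follows that $(w(V_n)/w(V_n'))^{1/p}\lesssim n^2(2^n|x_n|)^{-\gamma}$. By \eqref{eq:test} and \eqref{eq:xn},
\[
Q_{n-1}\lesssim1+n^22^{ns}(2^n|x_n|)^{d-\gamma}\lesssim n^22^{n(s+(L+1)(d-\gamma))}.
\]
Thus $\sigma(\mu)\le s+(L+1)(d-\gamma)$. Let $\gamma\uparrow d$.
\end{proof}

\subsection{The Special Case of Differences}

Let $\kappa$ be as in Theorem~\ref{thm:Str}. Take $U=\R^d$ and
\begin{equation}\label{eq:muh}
\mu^h=\sum_{i=0}^m(-1)^{m-i}\binom{m}{i}\delta_{-ih},\qquad h\in U.
\end{equation}
This is a kernel of order $a$, with $\mu^h_j*f=\Delta^m_{2^{-j}h}f$ and $\hat\mu^h(\xi)=(e^{\imath h\cdot\xi}-1)^m$.

\begin{proof}[Proof of Theorem~\ref{thm:Str}]
By Theorem~\ref{thm:main}, we only need to identify (C), (N) and (S) for the kernel \eqref{eq:muh}.

We have $\hat\mu^h(2^j\xi)=0$ for all $j\in\Z$ if and only if $h\cdot\xi=0$. So (N) says that $\kappa$ is not concentrated on a proper linear subspace. The Taylor series of $\hat\mu^h$ at $0$ starts with $(\imath h\cdot\xi)^m$. So, given (N), condition (C) says that $m>s$. It remains to prove that (S) is equivalent to \eqref{eq:F}.

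Assume \eqref{eq:F}. We have
\[
|\mu*\psi_n(x)|_\kappa\lesssim|\psi_n(x)|+\sum_{i=1}^m\int|\psi_n(x+ih)|\,d\kappa(h),
\]
and $|x|^d|\psi_n(x)|\lesssim1$. Fix $i$ and put $r=2^{-n}$. Cover $\R^d$ by the balls $B(z_\ell,r)$ with centres $z_\ell=-x/i+r\ell/d$, $\ell\in\Z^d$. For $h\in B(z_\ell,r)$ we have $|\psi_n(x+ih)|\lesssim r^{-d}\jb{\ell}^{-2d-1}$. Moreover, $|x|^d\lesssim|z_\ell|^d+r^d|\ell|^d$. Hence
\[
|x|^d\int|\psi_n(x+ih)|\,d\kappa(h)\lesssim_\eta\sum_\ell\jb{\ell}^{-2d-1}\big(r^{-s-\eta}+|\ell|^d\big)\lesssim2^{n(s+\eta)},
\]
which gives (S).

Conversely, assume (S). Choose $c\in(0,1)$ and $R\ge4$ such that $\psi\ge\psi(0)/2$ on $B(0,c)$, and $2^m|\psi(z)|\le\psi(0)/4$ for $|z|\ge R/2$. Let $|x|\ge R2^{-n}$ and $h\in B(x,c2^{-n})$. Then $|ih-x|\ge R2^{-n}/2$ for all $i\neq1$. So the term $i=1$ in \eqref{eq:muh} dominates, and $|\mu^h*\psi_n(-x)|\ge2^{nd}\psi(0)/4$. It follows that
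\[
|x|^d\kappa(B(x,c2^{-n}))\lesssim2^{-nd}(1+Q_n),\qquad n\ge1.
\]
This inequality is trivially true for $|x|<R2^{-n}$ as well. It gives \eqref{eq:F} for $r\le c/2$. For $c/2<r\le1$, the left side of \eqref{eq:F} is bounded by the moment condition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
Take $d\kappa=|K|\,dh$ and $\nu=\int K(h)\mu^h\,dh$. Then \eqref{eq:Lin} is \eqref{eq:intro} for the measure $\nu$. By the Riemann--Lebesgue lemma, $\hat\nu(\xi)\to(-1)^m\int K\neq0$ as $|\xi|\to\infty$. So $\nu$ satisfies (N), and Theorem~\ref{thm:main}(i) gives the inequality `$\lesssim$'.

The inequality `$\gtrsim$' follows from \eqref{eq:dom} and Theorem~\ref{thm:Str}, once \eqref{eq:F} is checked in the weighted case. For $|x|\le2r$ it is trivial. For $|x|>2r$, H\"older's inequality gives
\[
|x|^d\kappa(B(x,r))\lesssim\int_{B(x,r)}|h|^d|K(h)|\,dh\lesssim r^{d-d/q}\le r^{d-s}.\qedhere
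\]
\end{proof}

\begin{remark}
Both parts of \cite[Theorem~4.1]{Lin} are contained in Theorem~\ref{thm:main}. The Tauberian condition in part (i) there asks that $\hat\nu-(-1)^m\int K$ stays away from zero on an annulus $\epsilon/2<|\xi|<2\epsilon$. This implies (N): directly if $\int K=0$, and by the limit above otherwise. The kernels in part (ii) there satisfy $|\cdot|^dK\in L^\infty$ and have a moment of order $(d+3)m>\max\{s,d\}$. The proof above of `$\gtrsim$' applies to them, whatever the value of $\int K$. So the $\mathcal{R}$-boundedness hypothesis can be deleted.
\end{remark}

\begin{ex}
Let $X\neq\{0\}$ be a UMD space.
\begin{itemize}
\item[(i)] Let $m>s$ and $\kappa=\delta_{e_1}+\dots+\delta_{e_d}$. Then \eqref{eq:inside} holds for $w=1$, and more generally whenever $w^{\max\{1,d/s\}}\in A_p$. It holds for all $w\in A_p$ if and only if $s\ge d$.
\item[(ii)] Let $d\ge2$, let $\varsigma$ be normalized surface measure on the unit sphere, and let $\mu=\varsigma-\delta_0$. Then (N) holds because $\hat\mu\to-1$ at infinity, and (C) holds if and only if $s<2$. The covering argument above gives $Q_n\lesssim2^n$. Conversely, $2^{-n}\mu*\psi_n(e_1)$ converges to a positive multiple of
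\[
\int_{\R^{d-1}}\psi(0,y)\,dy=\frac1{2\pi}\int_\R\hat\psi(\xi_1,0)\,d\xi_1>0.
\]
So $\sigma(\mu)=1$. Spherical means therefore characterize $H^s_p(\R^d;X)$ exactly for $0<s<2$. They characterize $H^s_p(\R^d,w;X)$ for all $w\in A_p$ exactly for $1\le s<2$. For $X=\C$ and $s=1$, compare the continuous-parameter result in \cite{HL}.
\end{itemize}
\end{ex}

\section{Pointwise Multipliers}\label{sec:mult}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $D=D_\mu$ for the kernel \eqref{eq:muh}, with $m=1$ and with $\kappa$ equal to Lebesgue measure on $[-1,1]^d$. By Theorem~\ref{thm:Str},
\begin{equation}\label{eq:D}
\norm{f}_{H^s_p}\eqsim\norm{f}_{p,w}+\norm{Df}_{p,w},
\end{equation}
both for $X$-valued and for scalar functions. For $g\in L^\infty(\R^d)$, Khintchine's inequality gives $Dg\eqsim\mathcal{D}_sg$. We have
\[
\Delta_h(gf)(x)=g(x+h)\Delta_hf(x)+\Delta_hg(x)\,f(x).
\]
Since the Rademacher norm in $D$ is taken for fixed $x$ and $h$, the contraction principle applies to the first term. Thus, almost everywhere,
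\begin{equation}\label{eq:Leibniz}
D(gf)\le2\norm{g}_\infty Df+\norm{f}_X\,Dg,\qquad\norm{f}_X\,Dg\le2\norm{g}_\infty Df+D(gf).
\end{equation}

(a)$\Rightarrow$(b). Apply (a) to $f\otimes x_0$ with $x_0\neq0$.

(b)$\Rightarrow$(c). Let $C$ be the norm of the multiplication operator, and let $f$ be a Gaussian. Then $\norm{g^Nf}_{p,w}\lesssim C^N\norm{f}_{H^s_p}$ for all $N\ge1$, which forces $\norm{g}_\infty\le C$. The estimate in (c) now follows from \eqref{eq:D} and the second inequality in \eqref{eq:Leibniz}.

(c)$\Rightarrow$(a). As in \cite[Lemma~5.1]{Lin}, we use the positivity of $\mathcal{J}_{-s}$. For $f\in H^s_p(\R^d,w;X)$ put $F=\mathcal{J}_{-s}(\norm{\mathcal{J}_sf}_X)$. Then $\norm{f}_X\le F$ almost everywhere, and $\norm{F}_{H^s_p(\R^d,w)}=\norm{f}_{H^s_p(\R^d,w;X)}$. By \eqref{eq:D}, the first inequality in \eqref{eq:Leibniz}, and (c),
\[
\norm{gf}_{H^s_p}\lesssim\norm{g}_\infty\norm{f}_{H^s_p}+\norm{F\,\mathcal{D}_sg}_{p,w}\lesssim\norm{f}_{H^s_p}.\qedhere
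\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMV} R.~Alabern, J.~Mateu and J.~Verdera, \emph{A new characterization of Sobolev spaces on $\R^n$}, Math. Ann. 354 (2012).

\bibitem{Bou83} J.~Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983).

\bibitem{Bou86} J.~Bourgain, \emph{Vector-valued singular integrals and the $H^1$-BMO duality}, in: Probability Theory and Harmonic Analysis, Dekker, 1986.

\bibitem{DR} J.~Duoandikoetxea and J.~L.~Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986).

\bibitem{FHL} S.~Fackler, T.~Hyt\"onen and N.~Lindemulder, \emph{Weighted estimates for operator-valued Fourier multipliers}, Collect. Math. 71 (2020); arXiv:1810.00172.

\bibitem{GW} M.~Girardi and L.~Weis, \emph{Operator-valued Fourier multiplier theorems on $L_p(X)$ and geometry of Banach spaces}, J. Funct. Anal. 204 (2003).

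\bibitem{Gra} L.~Grafakos, \emph{Modern Fourier Analysis}, 2nd ed., Springer, 2009.

\bibitem{HL} P.~Haj{\l}asz and Z.~Liu, \emph{A Marcinkiewicz integral type characterization of the Sobolev space}, Publ. Mat. 61 (2017); arXiv:1405.6127.

\bibitem{HH} T.~H\"anninen and T.~Hyt\"onen, \emph{The $A_2$ theorem and the local oscillation decomposition for Banach space valued functions}, J. Operator Theory 72 (2014).

\bibitem{Hyt} T.~Hyt\"onen, \emph{Foundations of vector-valued singular integrals revisited---with random dyadic cubes}, Bull. Pol. Acad. Sci. Math. 60 (2012); arXiv:1110.5826.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach Spaces}, Vols. I--III, Springer, 2016, 2017, 2023.

\bibitem{Lin} N.~Lindemulder, \emph{Difference norms for vector-valued Bessel potential spaces with an application to pointwise multipliers}, J. Funct. Anal. 272 (2017); arXiv:1505.08039.

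\bibitem{Lin2} N.~Lindemulder, \emph{An intersection representation for a class of anisotropic vector-valued function spaces}, J. Approx. Theory 264 (2021); arXiv:1903.02980.

\bibitem{MS} V.~Maz'ya and T.~Shaposhnikova, \emph{Theory of Sobolev Multipliers}, Springer, 2009.

\bibitem{MV} M.~Meyries and M.~Veraar, \emph{Pointwise multiplication on vector-valued function spaces with power weights}, J. Fourier Anal. Appl. 21 (2015); arXiv:1311.7404.

\bibitem{RRT} J.~L.~Rubio de Francia, F.~J.~Ruiz and J.~L.~Torrea, \emph{Calder\'on--Zygmund theory for operator-valued kernels}, Adv. Math. 62 (1986).

\bibitem{Sato} S.~Sato, \emph{Littlewood--Paley equivalence and homogeneous Fourier multipliers}, Integral Equations Operator Theory 87 (2017); arXiv:1601.03173.

\bibitem{Str} R.~S.~Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. 16 (1967).

\end{thebibliography}

\end{document}
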